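\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\Can}{{\rm Can}}
\newcommand{\pat}{{\rm pat}}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\lex}{<_{\rm lex}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\lL}{\mathtt{L}}
\newcommand{\lR}{\mathtt{R}}
\newcommand{\forces}{\Vdash}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\concat}{\mathbin{{}^\smallfrown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
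\newtheorem{claim}[theorem]{Claim}

\newtheorem*{restate_square}{Theorem \ref{theorem_square}}
\newtheorem*{restate_powers}{Theorem \ref{theorem_powers}}
\newtheorem*{restate_characterization}{Theorem \ref{theorem_characterization}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title[Forcing $\kappa^2\to(\kappa^2,n)^2$ without weak compactness]{Forcing $\kappa^2\to(\kappa^2,n)^2$ to hold at a cardinal that is not weakly compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Specker \cite{Specker} proved that $\omega^2\to(\omega^2,n)^2$ for every finite $n$, and his argument applies to every weakly compact cardinal. Erd\H{o}s, Hajnal and Larson \cite{EHL} asked which cardinals $\kappa$ satisfy the ordinal partition relation $\kappa^2\to(\kappa^2,3)^2$. Under $\GCH$, theorems of Hajnal and Baumgartner reduce the problem to inaccessible cardinals that are not weakly compact, and in $L$ the relation fails at all of these. We prove that this remaining case is independent. If $\kappa$ is weakly compact and $\GCH$ holds, then in some cofinality-preserving extension satisfying $\GCH$, $\kappa$ is inaccessible but not weakly compact and $\kappa^2\to(\kappa^2,n)^2$ holds for every finite $n$. The model is optimal for all finite powers of $\kappa$: each relation $\kappa^m\to(\kappa^l,n)^2$ either holds in it or provably fails at every regular uncountable cardinal that is not weakly compact, and a finite computation decides which. As an application, we show that $\kappa^4\to(\kappa^3,4)^2$ characterizes weak compactness among regular uncountable cardinals, whereas $\kappa^4\to(\kappa^3,3)^2$ consistently does not.
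\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ordinal partition relation $\kappa^2\to(\kappa^2,3)^2$, a consequence of weak compactness which turns out to be strictly weaker. We first review what is known about it.

For ordinals $\alpha,\beta$ and $n<\omega$, the relation $\alpha\to(\beta,n)^2$ says that every graph on $\alpha$ has either an independent set of order type $\beta$ or a complete subgraph on $n$ vertices. Powers that occur in such relations are ordinal powers. Specker \cite{Specker} showed that $\omega^2\to(\omega^2,n)^2$ for all $n$ and that $\omega^3\not\to(\omega^3,3)^2$. The positive relation can be derived from Ramsey's theorem for quadruples, and so it holds with any weakly compact cardinal in place of $\omega$.

Erd\H{o}s, Hajnal and Larson \cite{EHL} asked for which cardinals $\kappa$ one has $\kappa^2\to(\kappa^2,3)^2$; see also the collection \cite{ChungGraham}. Under $\GCH$ the relation fails at successors of regular cardinals by Hajnal \cite{Hajnal}, and at successors of singular cardinals by Baumgartner \cite{Baumgartner}. Baumgartner also proved that a strong limit cardinal satisfies the relation if and only if its cofinality does, and that the relation fails at a regular $\kappa$ if there is a $\kappa$-Suslin tree. Hence, by Jensen's work \cite{Jensen}, in $L$ it holds exactly when $\cf(\kappa)$ is $\omega$ or weakly compact. Under $\GCH$ alone one case is left, that of an inaccessible cardinal which is not weakly compact. We show that $\GCH$ does not decide this case.

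\begin{theorem}\label{theorem_square}
If $\kappa$ is weakly compact and $\GCH$ holds, then there is a cofinality-preserving forcing extension satisfying $\GCH$ in which
\begin{enumerate}
\item $\kappa$ is inaccessible and not weakly compact, and
\item $\kappa^2\to(\kappa^2,n)^2$ holds for every $n<\omega$.
\end{enumerate}
\end{theorem}

To our knowledge, it was not known that the relation can hold at any regular uncountable cardinal other than a weakly compact one.

Erd\H{o}s, Hajnal and Larson studied more generally the relations $\kappa^m\to(\kappa^l,n)^2$, and found that successor cardinals under $\GCH$ behave differently from weakly compact cardinals. We determine exactly which of these relations can hold at a regular uncountable cardinal that is not weakly compact. All of them can hold at once.

\begin{theorem}\label{theorem_powers}
There is a computable set $\Gamma$ of triples $(m,l,n)$ of integers, with $1\leq l\leq m$ and $n\geq 2$, that has the following properties.
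\begin{enumerate}
\item If $\kappa$ is regular, uncountable and not weakly compact, $1\leq l\leq m$, $n\geq 2$ and $\kappa^m\to(\kappa^l,n)^2$, then $(m,l,n)\in\Gamma$.
\item If $\kappa$ is weakly compact and $\GCH$ holds, then there is a cofinality-preserving forcing extension satisfying $\GCH$ in which $\kappa$ is inaccessible and not weakly compact, and $\kappa^m\to(\kappa^l,n)^2$ holds for every $(m,l,n)\in\Gamma$.
\end{enumerate}
\end{theorem}

The set $\Gamma$ is described in Definition \ref{definition_gamma}. It omits some of the relations that hold at weakly compact cardinals, and this gives a characterization of weak compactness.

\begin{theorem}\label{theorem_characterization}
A regular uncountable cardinal $\kappa$ is weakly compact if and only if $\kappa^4\to(\kappa^3,4)^2$. On the other hand, $\kappa^4\to(\kappa^3,3)^2$ holds in the extension of Theorem \ref{theorem_powers}(2).
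\end{theorem}

Our forcing follows the design by which Cody, Gitman and Lambie-Hanson \cite[Theorem 1.2]{CGL} obtained $\square_1(\kappa)$ together with the reflection of weakly compact sets. One adds a witness to incompactness and then runs an iteration of length $\kappa^+$ whose iterands are defined in terms of a \emph{threading} forcing. The final model contains no generic for the threading forcing. Such a generic would revive the large cardinal, however, and this is the source of compactness. The method of reviving a large cardinal goes back to Kunen \cite{Kunen}, and related constructions appear in \cite{HayutLH, CoxLucke, LHLucke, RYY}. Kunen's model and its variant in \cite{RYY} contain $\kappa$-Suslin trees, so by Baumgartner's theorem they cannot serve here.

A feature of \cite{CGL} is that its threading forcing is strategically closed. Thus, unlike a $\square(\kappa)$-sequence, its witness tolerates many mutually generic threads. We rely on the same tolerance to overcome a new difficulty. A reflection point found after threading already belongs to the final model, but a large independent set need not. Each of our iterands therefore adds a tree whose nodes are labelled by conditions in the threading forcing, and builds the required set by consulting all branches of this tree without committing to any one. The threading forcing grows along the iteration so as to thread the new trees as well.

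Several other ideas are borrowed. Trees of conditions that fix one color for each orientation of a pair occur in Shelah's consistency proof for $2^{\aleph_0}\to[\aleph_1]^2_3$ \cite{Shelah}. Our profiles are a higher-rank version of the saturated pairs of Raghavan and Todor\v{c}evi\'{c} \cite{RT}. Adding a tree by initial segments is due to Jech \cite{Jech}, and the analysis of pairs by their interlacing patterns is classical \cite{Specker, Nosal}.

In Section \ref{section_relations} we define $\Gamma$, prove Theorem \ref{theorem_powers}(1), and isolate a canonization principle $\Can(\kappa)$ that implies all the relations in $\Gamma$. Section \ref{section_one_step} shows how to canonize one coloring. In Section \ref{section_iteration} we iterate, and finish the proofs of Theorems \ref{theorem_square} and \ref{theorem_powers}. Theorem \ref{theorem_characterization} is proved in Section \ref{section_application}.

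\section{The relations $\kappa^m\to(\kappa^l,n)^2$}\label{section_relations}

Throughout this section $\kappa$ is regular and uncountable. If $s$ is a finite set of ordinals, then $s(0)<s(1)<\cdots$ are its elements and $s\restrict k$ is the set of the first $k$ of them. The lexicographic order on $[\kappa]^m$ has type $\kappa^m$, and we use $[\kappa]^m$ as the vertex set of our graphs. Let $W(r,r')$ be the set of words consisting of $r$ letters $\lL$ and $r'$ letters $\lR$. The \emph{mirror image} $\bar w$ of a word $w$ is obtained by exchanging the two letters.

\begin{definition}
Finite sets of ordinals $s$ and $t$ are \emph{aligned} if $s\cap t$ is an initial segment of both. In that case $\pat(s,t)=(|s\cap t|,w)$, where $w$ lists the symmetric difference of $s$ and $t$ in increasing order, with $\lL$ for an element of $s$ and $\lR$ for an element of $t$. An \emph{$m$-pattern} is a pair $(k,w)$ with $k<m$ and $w\in W(m-k,m-k)$. Its mirror image is $(k,\bar w)$.
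\end{definition}

\begin{definition}
Suppose $0\leq l\leq m$. An \emph{$l$-division} of $m$ is a sequence $\vec k$ of integers $0\leq k_0<\cdots<k_l=m$. It cuts each $s\in[\kappa]^m$ into the \emph{stem} $s\restrict k_0$ and the \emph{blocks} $(s\restrict k_{i+1})\setminus(s\restrict k_i)$ for $i<l$.
\begin{enumerate}
\item The \emph{$\vec k$-expansion} of an $l$-pattern $(i,w)$ is the $m$-pattern $(k_i,w')$, where $w'$ is obtained by replacing the $j$-th occurrence of each letter of $w$, for $j\geq 1$, with $k_{i+j}-k_{i+j-1}$ copies of that letter. Such expansions are called \emph{$\vec k$-patterns}.
\item For $Y\subseteq[\kappa]^m$ and $|v|<m$, let $N_Y(v)=\{t(|v|): t\in Y,\ t\restrict|v|=v\}$. A nonempty $Y$ is a \emph{$\vec k$-tree} if $N_Y(s\restrict k_i)$ is unbounded in $\kappa$ for all $s\in Y$ and $i<l$. A $\la 0,1,\ldots,m\ra$-tree is called \emph{full}.
\end{enumerate}
\end{definition}

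\begin{lemma}\label{lemma_types}
A set $Y\subseteq[\kappa]^m$ has order type at least $\kappa^l$ if and only if it contains a $\vec k$-tree for some $l$-division $\vec k$ of $m$.
\end{lemma}

\begin{proof}
If $Y$ is a $\vec k$-tree and $s\in Y$, then a downward induction on $i\leq l$ shows that $\{t\in Y: t\restrict k_i=s\restrict k_i\}$ has type at least $\kappa^{l-i}$.

We prove the other direction by induction on $m$. The case $l=0$ is trivial, so let $l\geq 1$. The type of $Y$ is the sum of the types of the sets $Y_\alpha=\{s\setminus\{\alpha\}: s\in Y,\ s(0)=\alpha\}$. If some $Y_\alpha$ has type at least $\kappa^l$, apply the inductive hypothesis to it and add $\alpha$ to the stem.

Otherwise, by regularity, every proper initial part of the sum is less than $\kappa^l$. A sum of $\kappa$ ordinals below $\kappa^{l-1}$ is at most $\kappa^{l-1}$, so unboundedly many $Y_\alpha$ have type at least $\kappa^{l-1}$. Unboundedly many of these contain a $\vec k'$-tree for one and the same $(l-1)$-division $\vec k'$ of $m-1$. Putting back the first coordinates and taking the union, we obtain a $\la 0,k'_0+1,\ldots,k'_{l-1}+1\ra$-tree inside $Y$.
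\end{proof}

\begin{lemma}\label{lemma_thin}
If $X\subseteq[\kappa]^m$ is full and $\vec k$ is an $l$-division of $m$, then $X$ contains a $\vec k$-tree $Y$ such that any distinct $s,t\in Y$ are aligned and $\pat(s,t)$ is a $\vec k$-pattern.
\end{lemma}

\begin{proof}
We build a collection of initial segments of members of $X$ in $\kappa$ steps, starting from a single stem. At each step we take a segment $v$ in the collection, of length $k_i$ for some $i<l$, and add an end extension of $v$ of length $k_{i+1}$ whose new block lies above all ordinals used so far. This is possible because $X$ is full. We arrange that every such $v$ is taken $\kappa$ times, and let $Y$ consist of the segments of length $m$.
\end{proof}

A linear order $\lhd$ of a set of ordinals induces a linear order of its $m$-element subsets: $s\lhd t$ if $s(k)\lhd t(k)$ for the least $k$ with $s(k)\neq t(k)$.

\begin{definition}
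A \emph{configuration} in $[\omega]^l$ is a finite sequence $\la u_1,\ldots,u_n\ra$ of pairwise aligned members of $[\omega]^l$ which is strictly $\lhd_0$-increasing for some linear order $\lhd_0$ of $\omega$.

Suppose $\lhd$ is a linear order of $\kappa$. A set $Z\subseteq\kappa$ is \emph{$\lhd$-rich} if for every $n$ it has unbounded subsets $Z_1\lhd\cdots\lhd Z_n$, where $Z_i\lhd Z_j$ means that every member of $Z_i$ precedes every member of $Z_j$. A $\vec k$-tree $Y$ is \emph{$\lhd$-rich} if $N_Y(s\restrict k_i)$ is $\lhd$-rich for all $s\in Y$ and $i<l$.
\end{definition}

\begin{lemma}\label{lemma_realization}
Suppose $\vec k$ is an $l$-division of $m$, $Y$ is a $\lhd$-rich $\vec k$-tree and $\la u_1,\ldots,u_n\ra$ is a configuration in $[\omega]^l$. Then there are pairwise aligned $y_1\lhd\cdots\lhd y_n$ in $Y$ such that $\pat(y_i,y_j)$ is the $\vec k$-expansion of $\pat(u_i,u_j)$ whenever $i<j$.
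\end{lemma}

\begin{proof}
Let $\lhd_0$ witness that the sequence is a configuration. For $z\in\bigcup_i u_i$, let $v_z=u_i\cap z$, where $z\in u_i$. By alignment this does not depend on $i$. To every initial segment $v$ of some $u_i$ we assign an initial segment $y(v)$, of length $k_{|v|}$, of a member of $Y$. Let $y(\emptyset)$ be any stem. As soon as $y(v)$ is defined and $|v|<l$, use richness to choose unbounded sets $Z_z\subseteq N_Y(y(v))$, for the integers $z$ with $v_z=v$, such that $z\lhd_0 z'$ implies $Z_z\lhd Z_{z'}$.

Now treat the elements $z$ of $\bigcup_i u_i$ in their usual order. When we reach $z$, the set $y(v_z)$ is already defined. Choose $\alpha\in Z_z$ above all ordinals used so far, and obtain $y(v_z\cup\{z\})$ by adding to $y(v_z)$ a block with least element $\alpha$. The sets $y_i=y(u_i)$ are as required.
\end{proof}

\begin{definition}\label{definition_gamma}
If $E$ is a set of $m$-patterns, an \emph{$E$-clique} of size $n$ is a configuration $\la u_1,\ldots,u_n\ra$ in $[\omega]^m$ such that $\pat(u_i,u_j)\in E$ whenever $i<j$. For $1\leq l\leq m$ and $n\geq 2$, we put $(m,l,n)$ into $\Gamma$ if there is an $E$-clique of size $n$ for every set $E$ of $m$-patterns which contains a $\vec k$-pattern for each $l$-division $\vec k$ of $m$.
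\end{definition}

Only configurations of subsets of $\{0,\ldots,mn-1\}$ need to be examined, so $\Gamma$ is computable.

\begin{proposition}\label{proposition_negative}
Suppose $\kappa$ is not weakly compact, $1\leq l\leq m$, $n\geq 2$ and $(m,l,n)\notin\Gamma$. Then $\kappa^m\not\to(\kappa^l,n)^2$.
\end{proposition}

\begin{proof}
There is a linear order $\lhd$ of $\kappa$ with no strictly monotone $\kappa$-sequence. As is well known, one may take a suborder of the lexicographic order of ${}^\mu 2$ if $\mu<\kappa\leq 2^\mu$, and a lexicographically ordered $\kappa$-Aronszajn tree if $\kappa$ is inaccessible. Every unbounded $Z\subseteq\kappa$ has a point with $\kappa$ members of $Z$ on each side. Otherwise, either $\kappa$ points of $Z$ have fewer than $\kappa$ predecessors in $Z$, or $\kappa$ points have fewer than $\kappa$ successors, and regularity yields a monotone $\kappa$-sequence. By repeated splitting, every unbounded set is $\lhd$-rich.

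Let $E$ witness that $(m,l,n)\notin\Gamma$. Join $s\lhd t$ in $[\kappa]^m$ by an edge if they are aligned and $\pat(s,t)\in E$. A complete subgraph on $n$ vertices would give an $E$-clique of size $n$, after collapsing the union of its vertices to an integer. So there is none.

A set of type $\kappa^l$ contains a $\vec k$-tree $Y$ by Lemma \ref{lemma_types}, and $Y$ is $\lhd$-rich. The set $E$ contains the $\vec k$-expansion of some $l$-pattern, and every $l$-pattern is $\pat(u_1,u_2)$ for a configuration $\la u_1,u_2\ra$. By Lemma \ref{lemma_realization}, $Y$ contains an edge.
\end{proof}

The principle that we will force says that the graphs used in this proof are essentially the only ones.

\begin{definition}
A coloring $c:[[\kappa]^m]^2\to\lambda$ is \emph{canonical} on $X\subseteq[\kappa]^m$ if there are a linear order $\lhd$ of $\kappa$ and a function $\sigma$ on the $m$-patterns such that
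\begin{enumerate}
\item $X$ is full and $\lhd$-rich, and its members are pairwise aligned, and
\item $c(s,t)=\sigma(\pat(s,t))$ for all $s\lhd t$ in $X$.
\end{enumerate}
The principle $\Can(\kappa)$ asserts that for all $1\leq m<\omega$ and $0<\lambda<\kappa$, every such coloring is canonical on some set.
\end{definition}

\begin{proposition}\label{proposition_positive}
If $\Can(\kappa)$ holds and $(m,l,n)\in\Gamma$, then $\kappa^m\to(\kappa^l,n)^2$.
\end{proposition}

\begin{proof}
Take a graph on $[\kappa]^m$ with no independent set of type $\kappa^l$. Suppose that its characteristic function is canonical on $X$, as witnessed by $\lhd$ and $\sigma$, and let $E=\sigma^{-1}\{1\}$. For every $l$-division $\vec k$, the $\vec k$-tree given by Lemma \ref{lemma_thin} contains an edge, by Lemma \ref{lemma_types}. So $E$ contains a $\vec k$-pattern. Hence there is an $E$-clique of size $n$. Lemma \ref{lemma_realization}, applied to the full tree $X$, turns it into a complete subgraph on $n$ vertices.
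\end{proof}

Call a pattern \emph{repeatable} if, for $E$ consisting of this pattern alone, there are $E$-cliques of every finite size.

\begin{lemma}\label{lemma_repeatable}
If $w$ is a concatenation of words of the forms $\lL^r\lR^r$ and $\lR^r\lL^r$, then every pattern $(k,w)$ is repeatable, and so are its expansions. In particular, $(2,2,n)\in\Gamma$ for all $n\geq 2$.
\end{lemma}

\begin{proof}
Give $u_1,\ldots,u_n$ the same first $k$ elements. For each factor of $w$ in turn, append $n$ consecutive groups of $r$ new integers, one group for each $u_i$. Distribute the groups in the order $1,\ldots,n$ if the factor is $\lL^r\lR^r$, and in the reverse order otherwise. The integers $u_i(k)$ are distinct, so we may order them by their indices and obtain a configuration. For an expansion, add a stem and replace each integer by a run of the appropriate length.

The words of the $2$-patterns are $\lL\lR$, $\lL\lL\lR\lR$, $\lL\lR\lL\lR$, $\lL\lR\lR\lL$ and their mirror images. All of them have the required form, so every nonempty set of $2$-patterns has cliques of every finite size.
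\end{proof}

\section{Canonizing a coloring by forcing}\label{section_one_step}

We call a poset \emph{${<}\kappa$-distributive} if every intersection of fewer than $\kappa$ dense open sets is dense. Such a poset adds no sequences of ground model sets of length less than $\kappa$. Moreover, fewer than $\kappa$ members of a generic filter always have a lower bound in that filter.

\begin{definition}
Suppose $\kappa$ is inaccessible. A poset $\T$ is \emph{reviving} if $|\T|\leq\kappa$, the product $\T\times\T$ is ${<}\kappa$-distributive, and $\T$ forces that $\kappa$ is weakly compact.
\end{definition}

For the rest of this section, fix an inaccessible $\kappa$, a reviving poset $\T$ and a coloring $c:[[\kappa]^m]^2\to\lambda$, where $1\leq m<\omega$ and $0<\lambda<\kappa$. For convenience, set $c(s,s)=0$. Note that $\T$ is itself ${<}\kappa$-distributive. We write $K$ for its generic filter.

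Say that a proper filter on $\kappa$ is \emph{small} if it is $\kappa$-complete, contains the cobounded sets, and is generated by at most $\kappa$ sets. A filter \emph{decides} a set if it contains the set or its complement. We will apply the following standard fact in extensions by $\T$.

\begin{lemma}\label{lemma_filter}
If $\kappa$ is weakly compact, then every small filter extends to a small filter that decides any given $\kappa$ subsets of $\kappa$.
\end{lemma}

\begin{proof}
Let $\la A_\xi:\xi<\kappa\ra$ generate the filter and let $\la B_\xi:\xi<\kappa\ra$ be the given sets. Write $B^1_\xi=B_\xi$ and $B^0_\xi=\kappa\setminus B_\xi$. The functions $h:\gamma\to 2$, for $\gamma<\kappa$, such that $\bigcap_{\xi<\gamma}(A_\xi\cap B_\xi^{h(\xi)})$ is unbounded form a $\kappa$-tree. A cofinal branch gives the extension.
\end{proof}

A \emph{point} is a pair $x=(s,p)$ with $s\in[\kappa]^{\leq m}$ and $p\in\T$, and its \emph{rank} is $m-|s|$. An \emph{extension} of $x$ is a point $(s,p')$ with $p'\leq p$. A property of points, or of pairs of points, is \emph{open} if it passes to extensions. We think of a point as a partly built vertex, whose remaining elements are to be chosen on the advice of a generic filter containing $p$.

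An \emph{$(r,r')$-profile} is a function $\pi:W(r,r')\to\lambda$. It predicts the color of two partly built vertices from the order in which their remaining elements will be chosen. Let $\bar\pi$ be the $(r',r)$-profile $w\mapsto\pi(\bar w)$. If $r>0$, let $\pi^{\lL}$ be the $(r-1,r')$-profile $w\mapsto\pi(\lL w)$. There are fewer than $\kappa$ profiles.

\begin{definition}\label{definition_profile}
Suppose $x=(s,p)$ and $y=(t,q)$ have ranks $r$ and $r'$, and $\pi$ is an $(r,r')$-profile. By recursion on $d=r+r'\leq 2m$, we define when $(x,y)$ \emph{has profile} $\pi$, and we choose $\T$-names $\dot U_d$ for small filters.

If $d=0$, then $(x,y)$ has profile $\pi$ if $\pi(\emptyset)=c(s,t)$. Let $\dot U_0$ name the filter of cobounded sets.

Suppose $d>0$. If $r>0$ and $\nu$ is an $(r-1,r')$-profile, let $\dot B(s,t,q,\nu)$ name the set of all $\alpha<\kappa$ above $s$ such that
\[
\bigl((s\cup\{\alpha\},p'),(t,q')\bigr)\text{ has profile }\nu\text{ for some }p'\in K\text{ and }q'\leq q.
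\]
There are at most $\kappa$ such names for this value of $d$. Let $\dot U_d$ name a small filter that extends $\dot U_{d-1}$ and decides all of them. Say that $x$ is \emph{$\nu$-ready} for $y$ if
\[
p\forces\dot B(s,t,q',\nu)\in\dot U_d\quad\text{for every }q'\leq q.
\]
The pair $(x,y)$ has profile $\pi$ if both of the following hold.
\begin{itemize}
\item Either $r=0$ or $x$ is $\pi^{\lL}$-ready for $y$.
\item Either $r'=0$ or $y$ is $(\bar\pi)^{\lL}$-ready for $x$.
\end{itemize}
\end{definition}

Readiness is open, and so is having profile $\pi$. Also, $(x,y)$ has profile $\pi$ if and only if $(y,x)$ has profile $\bar\pi$.

\begin{lemma}\label{lemma_profiles_dense}
Every pair of points has an extension which has some profile.
\end{lemma}

\begin{proof}
We use induction on $d$, with notation as in Definition \ref{definition_profile}. The case $d=0$ is trivial.

Suppose $r>0$. We claim that after extending $x$ and $y$, the point $x$ is $\nu$-ready for $y$ for some $\nu$. Let $D_\nu$ be the set of $(p',q')$ such that $p'\forces\dot B(s,t,q',\nu)\notin\dot U_d$. This set is open, since $\dot B(s,t,q',\nu)$ shrinks when $q'$ is strengthened. If the claim fails, then every $D_\nu$ is dense below $(p,q)$. By the distributivity of $\T\times\T$, some $(p',q')$ belongs to all of them. However, the inductive hypothesis and the genericity of $K$ imply that the sets $\dot B(s,t,q',\nu)$, as $\nu$ varies, are forced to cover a final segment of $\kappa$. Since $\dot U_d$ is $\kappa$-complete and decides these sets, it contains one of them. This is a contradiction.

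In the same way, if $r'>0$, we may extend further so that $y$ is $\nu'$-ready for $x$ for some $\nu'$. The equations $\pi^{\lL}=\nu$ and $(\bar\pi)^{\lL}=\nu'$, or the one of them that applies, determine a profile $\pi$ of the extended pair.
\end{proof}

We also need to control what happens when one point is split into two. A \emph{scheme} is a function $\sigma$ that assigns a color $\sigma(k,w)<\lambda$ to every $k\leq m$ and $w\in W(m-k,m-k)$, with $\sigma(m,\emptyset)=0$. Write $\sigma_k$ for the profile $w\mapsto\sigma(k,w)$. There are fewer than $\kappa$ schemes.

\begin{definition}\label{definition_conform}
By downward recursion on $k=|s|$, we define when $(s,p)$ \emph{conforms} to a scheme $\sigma$. If $k=m$, it always does. Suppose $k<m$. Let $\dot C(s,\sigma)$ name the set of all $\alpha<\kappa$ above $s$ such that $(s\cup\{\alpha\},p')$ conforms to $\sigma$ for some $p'\in K$. Let $\dot U_{3m-k}$ name a small filter that extends $\dot U_{3m-k-1}$ and decides all these sets for $|s|=k$. Then $(s,p)$ conforms to $\sigma$ if
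\begin{enumerate}
\item[(a)] for every $p'\leq p$ there are $p_0,p_1\leq p'$ such that $((s,p_0),(s,p_1))$ has profile $\sigma_k$, and
\item[(b)] $p\forces\dot C(s,\sigma)\in\dot U_{3m-k}$.
\end{enumerate}
\end{definition}

Conforming to $\sigma$ is open. Clause (a) holds for $k=m$ too, because $c(s,s)=0$. Observe that clause (b) depends only on the profiles $\sigma_j$ with $j>k$.

\begin{lemma}\label{lemma_conform_dense}
Every point has an extension which conforms to some scheme.
\end{lemma}

\begin{proof}
We use downward induction on $k=|s|$, and may assume that $k<m$. By the inductive hypothesis, the sets $\dot C(s,\sigma)$ are forced to cover a final segment of $\kappa$. So we may strengthen $p$ to satisfy (b) for some $\sigma$.

For each profile $\pi$, consider the open set of conditions $p'$ below which there are no $p_0,p_1$ such that $((s,p_0),(s,p_1))$ has profile $\pi$. By Lemma \ref{lemma_profiles_dense}, no condition lies in all these sets. By distributivity, one of them is not dense below $p$. Thus some $p'\leq p$ satisfies (a) with a profile $\pi$ in place of $\sigma_k$. Now change $\sigma_k$ to $\pi$.
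\end{proof}

Fix $p_*\in\T$ and a scheme $\sigma$ such that $(\emptyset,p_*)$ conforms to $\sigma$. If $s,t\in[\kappa]^{\leq m}$ are aligned and $\pat(s,t)=(k,u)$, define an $(m-|s|,m-|t|)$-profile by
\[
\sigma[s,t](w)=\sigma(k,uw).
\]
If $|s|<m$ and $\alpha$ lies above $s\cup t$, then
\begin{equation}\label{equation_shift}
\sigma[s\cup\{\alpha\},t]=\sigma[s,t]^{\lL}
\quad\text{and}\quad
\overline{\sigma[t,s\cup\{\alpha\}]}=\bigl(\overline{\sigma[t,s]}\bigr)^{\lL}.
\end{equation}

A \emph{node} is a sequence $e\in{}^{<\kappa}3$. Put $s_e=\{\gamma: e(\gamma)=2\}$, and write $e\sqsubseteq e'$ if $e\subseteq e'$ and $s_e=s_{e'}$. Thus the digits $0$ and $1$ serve for splitting, while a digit $2$ at position $\alpha$ adds $\alpha$ to the vertex under construction.

\begin{definition}\label{definition_R}
A condition in $\R(\T,c)$ of \emph{height} $\delta<\kappa$ is a pair $(S,f)$ with the following properties. Members of $S$ of length $\delta$ are called \emph{top nodes}, and $f(e)$ is called the \emph{label} of $e$.
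\begin{enumerate}
\item $S\subseteq{}^{\leq\delta}3$ is nonempty and closed under initial segments, and every $e\in S$ has a $\sqsubseteq$-extension which is a top node.
\item $|s_e|\leq m$ for all $e\in S$, and for each $\gamma<\delta$ at most one member of $S$ of length $\gamma+1$ ends in $2$.
\item $f:S\to\T$, $f(\emptyset)=p_*$, and $e\subseteq e'$ implies $f(e')\leq f(e)$.
\item For every top node $e$, the point $(s_e,f(e))$ conforms to $\sigma$.
\item For all top nodes $e\lex e'$, the pair $((s_e,f(e)),(s_{e'},f(e')))$ has profile $\sigma[s_e,s_{e'}]$.
\end{enumerate}
The order is end extension: $(S',f')\leq(S,f)$ if $S'\cap{}^{\leq\delta}3=S$ and $f'\supseteq f$.
\end{definition}

Clause (5) makes sense because the sets $s_e$ are pairwise aligned. Indeed, if $\gamma\in s_e\cap s_{e'}$, then $e$ and $e'$ agree up to $\gamma+1$ by (2). The weakest condition has $S=\{\emptyset\}$.

\begin{lemma}\label{lemma_extension}
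Suppose $(S,f)\in\R(\T,c)$ has height $\delta$.
\begin{enumerate}
\item (Padding.) Let $\delta<\delta'<\kappa$, and let $p_d\leq f(d)$ for each top node $d$. Extend each $d$ by zeros to length $\delta'$. Label the new top node above $d$ by $p_d$, and the intermediate nodes by $f(d)$. The result is a condition extending $(S,f)$.
\item If $e$ is a top node, then in some extension of $(S,f)$ there are two distinct top nodes that $\sqsubseteq$-extend $e$.
\item If $e$ is a top node and $|s_e|<m$, then some extension of $(S,f)$ contains a node $e^*\supseteq e$ which ends in $2$ and satisfies $s_{e^*}=s_e\cup\{\alpha\}$ for some $\alpha\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because clauses (4) and (5) of Definition \ref{definition_R} are open. For the other parts, let $s=s_e$. By Definition \ref{definition_conform}(a), there are $p_0,p_1\leq f(e)$ such that $((s,p_0),(s,p_1))$ has profile $\sigma_{|s|}=\sigma[s,s]$. Let $q_e=p_0$, and let $q_d=f(d)$ for the other top nodes $d$.

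For (2), add the nodes $d\concat 0$ with labels $q_d$, and the node $e\concat 1$ with label $p_1$.

For (3), define for each top node $d$
\[
\pi_d=\begin{cases}\sigma[s,s_d]&\text{if }e\lex d,\\ \overline{\sigma[s_d,s]}&\text{otherwise.}\end{cases}
\]
Then $((s,p_1),(s_d,q_d))$ has profile $\pi_d$ for every $d$, including $d=e$. Let $K$ be $\T$-generic with $p_1\in K$. The filter $U_{3m}$ contains $C(s,\sigma)$ and all the sets $B(s,s_d,q_d,\pi_d^{\lL})$. There are fewer than $\kappa$ top nodes, so some $\alpha\geq\delta$ belongs to all these sets. Choose witnesses to these memberships, and let $p'\in K$ be a lower bound for $p_1$ and for the witnesses that come from $K$. We obtain $p'\leq p_1$ and conditions $q'_d\leq q_d$ such that
\begin{itemize}
\item $(s\cup\{\alpha\},p')$ conforms to $\sigma$, and
\item $((s\cup\{\alpha\},p'),(s_d,q'_d))$ has profile $\pi_d^{\lL}$ for every top node $d$.
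\end{itemize}
By distributivity, the sequence of the $q'_d$ belongs to the ground model.

Now pad $(S,f)$ to height $\alpha+1$ using the labels $q'_d$. Add one more top node $e^*$, obtained by extending $e$ by zeros to length $\alpha$ and then by a $2$, and give it the label $p'$. The node $e^*$ lies lexicographically before the padded copy of $d$ exactly when $e\lex d$. So, by \eqref{equation_shift}, clause (5) holds for the pairs that involve $e^*$. The other requirements are clear.
\end{proof}

\begin{proposition}\label{proposition_one_step}
In every generic extension by $\R(\T,c)$, the coloring $c$ is canonical on some set.
\end{proposition}

\begin{proof}
Let $S$ be the union of the trees in the generic filter, and let
\[
X=\{s_e: e\in S,\ |s_e|=m\}.
\]
The members of $X$ are pairwise aligned. If $S$ has a node of length $\alpha+1$ that ends in $2$, call it $e_\alpha$. Choose a linear order $\lhd$ of $\kappa$ such that $\alpha\lhd\beta$ whenever $e_\alpha$ and $e_\beta$ are incomparable and $e_\alpha\lex e_\beta$.

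By Lemma \ref{lemma_extension} and genericity, every $e\in S$ has two incomparable $\sqsubseteq$-extensions in $S$. Likewise, if $|s_e|<m$, then the set
\[
Z_e=\{\alpha: e\subsetneq e_\alpha\text{ and }s_{e_\alpha}=s_e\cup\{\alpha\}\}
\]
is unbounded in $\kappa$. It follows that the initial segments of members of $X$ are exactly the sets $s_e$, and that $Z_e\subseteq N_X(s_e)$. So $X$ is full. If $d_1\lex\cdots\lex d_n$ are pairwise incomparable $\sqsubseteq$-extensions of $e$, then $Z_{d_1}\lhd\cdots\lhd Z_{d_n}$ are unbounded subsets of $N_X(s_e)$. So $X$ is $\lhd$-rich.

Finally, suppose $s\lhd t$ are in $X$. Choose a condition in the generic filter with top nodes $e$ and $e'$ such that $s_e=s$ and $s_{e'}=t$. Let $\alpha=\min(s\setminus t)$ and $\beta=\min(t\setminus s)$. The nodes $e_\alpha\subseteq e$ and $e_\beta\subseteq e'$ are incomparable, since $\alpha\notin t$ and $\beta\notin s$. As $\alpha\lhd\beta$, we have $e\lex e'$. Both points in clause (5) now have rank $0$, so that clause says that $c(s,t)=\sigma(\pat(s,t))$.
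\end{proof}

\section{$\kappa^2\to(\kappa^2,n)^2$ can hold without weak compactness}\label{section_iteration}

We now canonize all colorings while keeping an Aronszajn tree. The ground model is prepared in the usual way.

\begin{lemma}\label{lemma_preparation}
If $\kappa$ is weakly compact and $\GCH$ holds, then there is a cofinality-preserving extension satisfying $\GCH$ in which every ${<}\kappa$-closed poset of size at most $\kappa$ forces that $\kappa$ is weakly compact.
\end{lemma}

\begin{proof}
Force with the Easton-support iteration that adds a Cohen subset to every inaccessible $\alpha\leq\kappa$. It is well known that this preserves cofinalities, $\GCH$ and the weak compactness of $\kappa$; see \cite[Section 3]{Kunen} and \cite{Cummings}. Adding two Cohen subsets of $\kappa$ is the same as adding one, so $\kappa$ is still weakly compact after a further forcing with $\Add(\kappa,1)$.

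In the prepared model, let $\P$ be ${<}\kappa$-closed and of size at most $\kappa$. The product $\P\times\Add(\kappa,1)$ is ${<}\kappa$-closed, has size $\kappa$, and has an antichain of size $\kappa$ below every condition. So it is forcing equivalent to $\Add(\kappa,1)$.\footnote{Separativity is not needed. Enumerate the poset as $\la p_\xi:\xi<\kappa\ra$ and build a refining sequence of maximal antichains, such that each chain through the earlier antichains has $\kappa$ lower bounds in the next one, and each member of the $\xi$-th antichain extends $p_\xi$ or is incompatible with it. Their union is a dense set isomorphic to a dense subset of ${}^{<\kappa}\kappa$.} By \cite[Proposition 3.5]{CGL}, an inaccessible $\kappa$ that is weakly compact after $\kappa$-strategically closed forcing was weakly compact before. Applying this to $\Add(\kappa,1)$ over $V^{\P}$ completes the proof.
\end{proof}

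From now on $V$ is the prepared model. We define the posets $\Q_i$ and $\Q_i$-names $\dot\T_i$ for $i\leq\kappa^+$, and $\Q_i$-names $\dot\R_i$ for $i<\kappa^+$, by simultaneous recursion. The iteration is presented so that all coordinates of a condition lie in $V$ and have the same height.

\begin{definition}\label{definition_iteration}
A condition $q\in\Q_i$ consists of a \emph{height} $\delta^q<\kappa$, a \emph{support} $a^q\in[i]^{<\kappa}$, and pairs $q(j)=(S^q_j,f^q_j)\in V$ for $j\in a^q$. We write $q\restrict j$ for the object with the same height and with support $a^q\cap j$. We require, for every $j\in a^q$, that
\begin{enumerate}
\item $q\restrict j\in\Q_j$, and $q\restrict j$ forces that $q(j)$ is a condition in $\dot\R_j$ of height $\delta^q$, and
\item the label of every top node of $S^q_j$ is flat over $q\restrict j$.
\end{enumerate}
Here a function $p$ of size less than $\kappa$ is \emph{visible} in $q$ if its domain is contained in $a^q\times\kappa$ and $p(k,\eta)\in S^q_k$ for all $(k,\eta)$ in its domain. It is \emph{flat} over $q$ if, moreover, all its values have length $\delta^q$. We let $q'\leq q$ if $\delta^{q'}\geq\delta^q$, $a^{q'}\supseteq a^q$, and $q'(j)$ end-extends $q(j)$ for all $j\in a^q$.

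Suppose $G_i$ is $\Q_i$-generic. For $j<i$, let $S_j$ and $f_j$ be the unions of the $S^q_j$ and of the $f^q_j$, taken over $q\in G_i$ with $j\in a^q$. The \emph{threading forcing} $\T_i$ consists of the partial functions $p$ on $i\times\kappa$ of size less than $\kappa$ such that $p(j,\eta)\in S_j$ for all $(j,\eta)$ in the domain. We let $p'\leq p$ if the domain of $p'$ contains that of $p$, and $p(j,\eta)\sqsubseteq p'(j,\eta)$ whenever the left side is defined.

Finally, if $i<\kappa^+$, a bookkeeping function supplies $1\leq m_i<\omega$, $0<\lambda_i<\kappa$ and a $\Q_i$-name $\dot c_i$ for a coloring $[[\kappa]^{m_i}]^2\to\lambda_i$. We let $\dot\R_i$ name $\R(\T_i,c_i)$, for some fixed choice of the auxiliary objects of Section \ref{section_one_step}.
\end{definition}

The last step requires $\T_i$ to be reviving. This is shown in Lemma \ref{lemma_closed}, whose proof uses only the names $\dot\R_j$ with $j<i$. Note that $\Q_0$ and $\T_0$ are trivial as forcing notions, and that $|\Q_i|\leq\kappa$ for $i<\kappa^+$. Note also that if $p$ is visible in $q$, then $p$ has an extension which is flat over $q$, by Definition \ref{definition_R}(1).

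\begin{lemma}\label{lemma_lifting}
Suppose $j\leq i$, $q\in\Q_i$, and $q'\in\Q_j$ extends $q\restrict j$. Then there is $q''\leq q$ in $\Q_i$ with $q''\restrict j=q'$.
\end{lemma}

\begin{proof}
We define $q''(k)$ for $k\in a^q\setminus j$ by recursion, maintaining that $q''\restrict k$ is a condition extending $q\restrict k$. If $\delta^{q'}=\delta^q$, put $q''(k)=q(k)$. Otherwise, the labels of the top nodes of $q(k)$ are visible in $q''\restrict k$. Extend them to be flat over $q''\restrict k$, and use these labels to pad $q(k)$ to height $\delta^{q'}$. By Lemma \ref{lemma_extension}(1), $q''\restrict k$ forces the result to be in $\dot\R_k$.
\end{proof}

Thus $\Q_j$ is a complete suborder of $\Q_i$, with $q\restrict j$ as a reduction of $q$. Taking $j=0$, we see that heights can be raised at will.

Next we describe lower bounds. Suppose $\la q_\xi:\xi<\gamma\ra$ is decreasing in $\Q_i$, where $\gamma<\kappa$ is a limit ordinal. Let $\delta_\xi=\delta^{q_\xi}$, $\delta=\sup_\xi\delta_\xi$ and $a=\bigcup_\xi a^{q_\xi}$. For $j\in a$, a \emph{$j$-branch} is a sequence $b\in{}^\delta 3$ such that $b\restrict\delta_\xi\in S^{q_\xi}_j$ for all large $\xi$. Since $|s_b|\leq m_j$, we then have $b\restrict\delta_\xi\sqsubseteq b$ for all large $\xi$.

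The labels $f^{q_\xi}_j(b\restrict\delta_\xi)$ form a decreasing sequence. Let $f(b)$ be their coordinatewise union, defined on the union of their domains. Because these labels are flat, each value $f(b)(k,\eta)$ is a $k$-branch.

\begin{lemma}\label{lemma_limit}
In this situation, suppose that for each $j\in a$ we are given a set $B_j$ of $j$-branches such that
\begin{enumerate}
\item[(i)] every node of every $S^{q_\xi}_j$ has a $\sqsubseteq$-extension in $B_j$, and
\item[(ii)] if $b\in B_j$ and $f(b)(k,\eta)$ is defined, then $f(b)(k,\eta)\in B_k$.
\end{enumerate}
Then the sequence has a lower bound $q$, of height $\delta$ and with support $a$, in which the set of top nodes of $S^q_j$ is $B_j$.
\end{lemma}

\begin{proof}
Let $S^q_j=B_j\cup\bigcup_\xi S^{q_\xi}_j$. Keep the old labels, and label $b\in B_j$ by $f(b)$. If the supremum $\delta$ is attained, this merely repeats the eventual value of $q_\xi(j)$. By (ii), the top labels are flat.

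We check by induction on $j$ that $q\restrict j$ is a condition extending every $q_\xi\restrict j$, and that it forces $q(j)\in\dot\R_j$ when $j\in a$. Clause (1) of Definition \ref{definition_R} follows from (i), and clauses (2) and (3) are inherited. Given distinct $b,b'\in B_j$, choose $\xi$ so large that $b\restrict\delta_\xi$ and $b'\restrict\delta_\xi$ are distinct top nodes of $S^{q_\xi}_j$, with $b\restrict\delta_\xi\sqsubseteq b$ and $b'\restrict\delta_\xi\sqsubseteq b'$. Then $q_\xi\restrict j$ forces clause (5) for these restrictions. Since that clause is open, $q\restrict j$ forces it for $b$ and $b'$. The same argument gives clause (4).
\end{proof}

Let $\A_i$ be the set of pairs $(q,p)$ such that $q\in\Q_i$, $p$ is flat over $q$, and for each $j\in a^q$ every top node of $S^q_j$ is of the form $p(j,\eta)$. Order it coordinatewise. If $p$ is visible in $q$, then there is $p'\leq p$ with $(q,p')\in\A_i$: make $p$ flat, and then list the top nodes at unused coordinates.

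\begin{lemma}\label{lemma_closed}
Suppose $i\leq\kappa^+$.
\begin{enumerate}
\item $\A_i$ is ${<}\kappa$-closed and $\Q_i$ is ${<}\kappa$-distributive.
\item $\A_i$ is dense in $\Q_i*\dot\T_i$.
\item If $i<\kappa^+$, then $\Q_i$ forces that $\dot\T_i$ is reviving.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\la(q_\xi,p_\xi):\xi<\gamma\ra$ be decreasing in $\A_i$, with $\gamma<\kappa$ a limit ordinal. Let $p$ be the coordinatewise union of the $p_\xi$, and let $B_j$ be the set of all $j$-branches. Then (ii) of Lemma \ref{lemma_limit} is automatic. So is (i), because every node of $S^{q_\xi}_j$ is $\sqsubseteq$-below some $p_\xi(j,\eta)$, and hence below the $j$-branch $p(j,\eta)$. Let $q$ be the resulting lower bound. Then $p$ is visible in $q$, and extending it gives a lower bound in $\A_i$.

Whenever $(q,p)\in\A_i$ and $q'\leq q$, there is $p'\leq p$ with $(q',p')\in\A_i$. So we can meet fewer than $\kappa$ dense open subsets of $\Q_i$ along a decreasing sequence in $\A_i$.

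(2) Given $(q,\dot p)$, use (1) to extend $q$ so that it decides $\dot p$ to be some $p\in V$. For each $(j,\eta)$ in the domain of $p$, the set of $q'$ with $p(j,\eta)\in S^{q'}_j$ is open and dense below $q$. By (1) again, $p$ is visible in some extension of $q$.

(3) The cardinal $\kappa$ remains inaccessible in $V[G_i]$, and $|\T_i|\leq\kappa$. Given names for fewer than $\kappa$ dense open subsets of $\T_i$, we can meet them one after another along a decreasing sequence in $\A_i$, by (1) and (2). So $\T_i$ is ${<}\kappa$-distributive in $V[G_i]$. Splitting the index set $\kappa$ into two pieces shows that $\T_i\times\T_i\cong\T_i$. Finally, $\A_i$ is ${<}\kappa$-closed and has size at most $\kappa$. By (2) and Lemma \ref{lemma_preparation}, $\T_i$ forces that $\kappa$ is weakly compact.
\end{proof}

This justifies the recursion. Let $\Q=\Q_{\kappa^+}$ and $\A=\A_{\kappa^+}$. If $G$ is $\Q$-generic, write $G_j=G\cap\Q_j$.

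\begin{lemma}\label{lemma_generic}
If $j<i\leq\kappa^+$ and $G_i$ is $\Q_i$-generic, then $\{q(j): q\in G_i,\ j\in a^q\}$ generates an $\R_j$-generic filter over $V[G_j]$.
\end{lemma}

\begin{proof}
This set is a chain in $\R_j$. Suppose $q\in\Q_i$ and $\dot D$ is a $\Q_j$-name for a dense open subset of $\dot\R_j$. By distributivity, all conditions in $\R_j$ belong to $V$. So there are $q'\leq q\restrict j$ in $\Q_j$ and $(S,f)\in V$ such that $q'$ forces $(S,f)\in\dot D$, and $(S,f)$ end-extends $q(j)$ if $j\in a^q$.

As in the proof of Lemma \ref{lemma_closed}(2), we may assume that all labels of $(S,f)$ are visible in $q'$. We may also assume that $\delta^{q'}$ exceeds the height of $(S,f)$. Pad $(S,f)$ to height $\delta^{q'}$ with flat top labels, and append the result to $q'$ as its $j$-th coordinate. This gives an extension of $q\restrict(j+1)$ whose $j$-th coordinate is forced to be in $\dot D$. Now apply Lemma \ref{lemma_lifting}.
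\end{proof}

\begin{lemma}\label{lemma_cc}
$\Q$ has the $\kappa^+$-c.c.
\end{lemma}

\begin{proof}
Among any $\kappa^+$ conditions there are $\kappa^+$ whose supports form a $\Delta$-system. Its root is contained in some $i<\kappa^+$, and $|\Q_i|\leq\kappa$. So two of these conditions have the same restriction to $i$, and in particular the same height. By induction on coordinates, their union is a condition extending both.
\end{proof}

Hence every subset of $\kappa$ in $V[G]$ has a nice $\Q_j$-name for some $j<\kappa^+$. There are only $\kappa^+$ such names for each $j$. We may therefore choose the bookkeeping so that every coloring $[[\kappa]^m]^2\to\lambda$ in $V[G]$, with $1\leq m<\omega$ and $0<\lambda<\kappa$, is $c_j$ for some $j<\kappa^+$.

It remains to see that the iteration does not itself revive weak compactness. The danger is that a branch through $S_j$ determines, through its labels, branches through the earlier trees. We must be able to cut off a given branch of $S_0$ while keeping all the branches that are needed in this way.

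\begin{lemma}\label{lemma_aronszajn}
$\Q$ forces that $(S_0,\subseteq)$ is a $\kappa$-Aronszajn tree.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma_closed} and \ref{lemma_generic}, $S_0$ is a $\kappa$-tree. A \emph{path} is a sequence $\rho=\la(j_0,\eta_0),\ldots,(j_n,\eta_n)\ra$ with $\kappa^+>j_0>\cdots>j_n=0$ and all $\eta_k<\kappa$. For $p\in\T_i$, define $p[\rho]\in S_0$ recursively, whenever the expressions make sense, by
\[
p[\la(0,\eta)\ra]=p(0,\eta)
\qquad\text{and}\qquad
p[\la(j,\eta)\ra\concat\rho']=f_j(p(j,\eta))[\rho'].
\]
If $p[\rho]$ is defined and $p'\leq p$, then $p[\rho]\sqsubseteq p'[\rho]$. If $p$ is visible in $q$, then $p[\rho]$ can be computed from $p$ and $q$. If $p$ is flat over $q$, then $p[\rho]$, when defined, is a top node of $S^q_0$.

\begin{claim}\label{claim_split}
In $V[G_i]$, suppose $p_0,p_1\in\T_i$, and $p_0[\rho]$ and $p_1[\rho]$ are defined. Then there are $p_0'\leq p_0$ and $p_1'\leq p_1$ such that $p_0'[\rho]$ and $p_1'[\rho]$ are $\subseteq$-incomparable.
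\end{claim}

\begin{proof}
We use induction on the length of $\rho$, for all $i$ at once. Let $(j,\eta)$ be the first entry of $\rho$, and let $e_\varepsilon=p_\varepsilon(j,\eta)$ for $\varepsilon<2$. Fix a condition in the $\R_j$-generic filter that contains $e_0$ and $e_1$, and work in $V[G_j]$ with an arbitrary extension $(S,f)$ of it. By Lemma \ref{lemma_extension}(2), after extending further, we may assume that there are distinct top nodes $d_0\sqsupseteq e_0$ and $d_1\sqsupseteq e_1$.

If $j=0$, these nodes are incomparable. If $j>0$, write $\rho=\la(j,\eta)\ra\concat\rho'$. By the inductive hypothesis, the labels $f(d_0)$ and $f(d_1)$ have extensions in $\T_j$ whose values at $\rho'$ are incomparable. By Lemma \ref{lemma_extension}(1), these extensions can be made the labels of $d_0\concat 0$ and $d_1\concat 0$.

By Lemma \ref{lemma_generic}, such a pair of nodes exists in $S_j$. Put them at the coordinate $(j,\eta)$ of $p_0$ and $p_1$, respectively.
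\end{proof}

Suppose towards a contradiction that some condition forces $\dot b\in{}^\kappa 3$ to have all its proper initial segments in $S_0$, and work below that condition.

We first observe that if $(q,p)\in\A$ and $p[\rho]$ is defined, then there is $(q',p')\leq(q,p)$ in $\A$ such that $q'\forces p'[\rho]\not\subseteq\dot b$. Indeed, take a generic $G$ containing $q$. Claim \ref{claim_split}, with $p_0=p_1=p$, gives $p''\leq p$ such that $p''[\rho]\not\subseteq\dot b_G$. Some $q'\leq q$ forces this and has $p''$ visible in it. Now extend $p''$ to $p'$ with $(q',p')\in\A$.

For a given $(q,p)\in\A$, the node $p[\rho]$ is defined for fewer than $\kappa$ paths $\rho$. Since $\A$ is ${<}\kappa$-closed, we can therefore build a decreasing sequence $\la(q_n,p_n):n<\omega\ra$ in $\A$, with strictly increasing heights $\delta_n$ and with $0\in a^{q_0}$, such that for every $n$
\begin{itemize}
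\item $q_{n+1}$ decides $\dot b\restrict\delta_n$, and
\item $q_{n+1}\forces p_{n+1}[\rho]\not\subseteq\dot b$ whenever $p_n[\rho]$ is defined.
\end{itemize}
Let $\delta=\sup_n\delta_n$, and let $b\in{}^\delta 3$ be the union of the decided values. Let $p$ be the coordinatewise union of the $p_n$. Let $\la B_j\ra_j$ be the smallest family of sets of branches such that $p(j,\eta)\in B_j$ for all $(j,\eta)$ in the domain of $p$ and (ii) of Lemma \ref{lemma_limit} holds. As in Lemma \ref{lemma_closed}, the values of $p$ ensure (i).

Every $b'\in B_0$ is reached from a value of $p$ by following finitely many labels. So there is a path $\rho$ such that $b'\restrict\delta_n=p_n[\rho]$ for all large $n$. For such $n$, the condition $q_{n+2}$ forces both $b'\restrict\delta_{n+1}\not\subseteq\dot b$ and $b\restrict\delta_{n+1}\subseteq\dot b$. Hence $b'\neq b$, and so $b\notin B_0$. The lower bound given by Lemma \ref{lemma_limit} therefore forces $\dot b\restrict\delta=b\notin S_0$, a contradiction.
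\end{proof}

\begin{theorem}\label{theorem_can}
If $\kappa$ is weakly compact and $\GCH$ holds, then there is a cofinality-preserving forcing extension satisfying $\GCH$ in which $\kappa$ is inaccessible and not weakly compact, and $\Can(\kappa)$ holds.
\end{theorem}

\begin{proof}
Pass to the model of Lemma \ref{lemma_preparation} and force with $\Q$. This poset is ${<}\kappa$-distributive, has the $\kappa^+$-c.c.\ and has size $\kappa^+$. So it preserves cofinalities, $\GCH$ and the inaccessibility of $\kappa$. By Lemma \ref{lemma_aronszajn}, $\kappa$ is not weakly compact in $V[G]$.

Every relevant coloring in $V[G]$ is some $c_j$. By Lemma \ref{lemma_generic} and Proposition \ref{proposition_one_step}, $c_j$ is canonical on a set in $V[G_{j+1}]$, and this remains true in $V[G]$.
\end{proof}

The first two theorems of the introduction now follow.

\begin{restate_powers}
Let $\Gamma$ be the computable set of Definition \ref{definition_gamma}.
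\begin{enumerate}
\item If $\kappa$ is regular, uncountable and not weakly compact, $1\leq l\leq m$, $n\geq 2$ and $\kappa^m\to(\kappa^l,n)^2$, then $(m,l,n)\in\Gamma$.
\item If $\kappa$ is weakly compact and $\GCH$ holds, then there is a cofinality-preserving forcing extension satisfying $\GCH$ in which $\kappa$ is inaccessible and not weakly compact, and $\kappa^m\to(\kappa^l,n)^2$ holds for every $(m,l,n)\in\Gamma$.
\end{enumerate}
\end{restate_powers}

\begin{proof}
Part (1) is Proposition \ref{proposition_negative}. Part (2) follows from Theorem \ref{theorem_can} and Proposition \ref{proposition_positive}.
\end{proof}

\begin{restate_square}
If $\kappa$ is weakly compact and $\GCH$ holds, then there is a cofinality-preserving forcing extension satisfying $\GCH$ in which
\begin{enumerate}
\item $\kappa$ is inaccessible and not weakly compact, and
\item $\kappa^2\to(\kappa^2,n)^2$ holds for every $n<\omega$.
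\end{enumerate}
\end{restate_square}

\begin{proof}
Combine Theorem \ref{theorem_powers}(2) with Lemma \ref{lemma_repeatable}.
\end{proof}

\begin{remark}
If we start from a model of $V=L$ with exactly one weakly compact cardinal, then the extension has no weakly compact cardinals at all, since weak compactness relativizes to $L$. By Baumgartner's theorem on strong limit cardinals, the extension also satisfies $\mu^2\to(\mu^2,n)^2$ for every $n<\omega$ and every singular cardinal $\mu$ of cofinality $\kappa$.
\end{remark}

\section{An application to characterizing weak compactness}\label{section_application}

In this section we compute $\Gamma$ in the case $m=4$ and $l=3$. We abbreviate $s(i)$ to $s_i$.

Inspection of the ten words in $W(3,3)$ that begin with $\lL$ shows that Lemma \ref{lemma_repeatable} applies to every $3$-pattern except Specker's pattern $(0,\lL\lL\lR\lL\lR\lR)$ and its mirror image. There are four $3$-divisions of $4$. The corresponding expansions of Specker's pattern are the patterns $\pat(s,t)$ described by the following conditions.
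\[
\begin{array}{lll}
A(s,t): & s_2<t_0<t_1<s_3<t_2 & \text{for }\la 0,2,3,4\ra,\\
B(s,t): & s_2<t_0<s_3<t_1 & \text{for }\la 0,1,3,4\ra,\\
C(s,t): & s_1<t_0<s_2<s_3<t_1 & \text{for }\la 0,1,2,4\ra,\\
D(s,t): & s_0=t_0\text{ and }s_2<t_1<s_3<t_2 & \text{for }\la 1,2,3,4\ra.
\end{array}
\]
Thus, if a set of $4$-patterns contains a $\vec k$-pattern for every $3$-division $\vec k$, then either it contains a repeatable pattern, or it contains each of $A,B,C,D$ up to mirror image.

\begin{lemma}\label{lemma_43}
$(4,3,3)\in\Gamma$ and $(4,3,4)\notin\Gamma$.
\end{lemma}

\begin{proof}
For the first assertion, we may assume that $E$ contains $B$ or its mirror image, and $D$ or its mirror image. Let
\[
s=\{0,1,2,4\},\qquad u=\{3,5,6,8\},\qquad v=\{3,7,9,10\}.
\]
Then $B(s,u)$, $B(s,v)$ and $D(u,v)$ hold. Under a linear order of $\omega$, the position of $s$ relative to $u$ and $v$ depends only on the comparison of $0$ with $3$. The position of $u$ relative to $v$ depends only on the comparison of $5$ with $7$. These comparisons can be chosen independently, so some ordering of the three sets is an $E$-clique.

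For the second assertion, let $E$ consist of $A$, $C$, $D$ and the mirror image of $B$. Consider an $E$-clique, increasing under $\lhd$. Any two of its members can be named $s,t$ so that one of the four conditions holds for $(s,t)$. We then have $t\lhd s$ in case $B$, and $s\lhd t$ in the other cases. Each of $A(s,t)$, $B(s,t)$ and $C(s,t)$ implies $s_1<t_0<s_3$.

No three members have the same minimum. Otherwise, name them so that $s_1<t_1<u_1$. Then $D(s,t)$ and $D(t,u)$ give $s_3<t_2<u_1$, contradicting $D(s,u)$.

So a clique of size $4$ has members $s,t,u$ with $s_0\leq t_0<u_0$, and we may assume that $D(s,t)$ holds if $s_0=t_0$. From the pairs $(t,u)$ and $(s,u)$ we get $t_1<u_0<s_3$. Since $t_1<s_3$, either $A(s,t)$ or $D(s,t)$ holds. In both cases $s\lhd t$ and $s_2<t_1<s_3<t_2$. Now $u_0<t_2$, so $C(t,u)$ holds, which gives $t\lhd u$ and $t_3<u_1$. Finally $s_2<u_0<s_3<u_1$, so $B(s,u)$ holds and $u\lhd s$. This contradicts the transitivity of $\lhd$.
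\end{proof}

The relation $\omega^4\to(\omega^3,4)^2$ is classical; see \cite{Nosal}. For completeness we include the proof of its analogue at a weakly compact cardinal.

\begin{restate_characterization}
A regular uncountable cardinal $\kappa$ is weakly compact if and only if $\kappa^4\to(\kappa^3,4)^2$. On the other hand, $\kappa^4\to(\kappa^3,3)^2$ holds in the extension of Theorem \ref{theorem_powers}(2).
\end{restate_characterization}

\begin{proof}
By Lemma \ref{lemma_43} and Theorem \ref{theorem_powers}, it remains only to prove $\kappa^4\to(\kappa^3,4)^2$ for weakly compact $\kappa$. Take a graph on $[\kappa]^4$ with no independent set of type $\kappa^3$. Finitely many applications of $\kappa\to(\kappa)^r_2$, with $r\leq 8$, give an unbounded $H\subseteq\kappa$ such that adjacency of distinct aligned $s,t\in[H]^4$ depends only on $\pat(s,t)$. Let $E$ be the set of patterns of edges. It is closed under mirror images. By Lemmas \ref{lemma_types} and \ref{lemma_thin}, applied to $[H]^4$, it contains a $\vec k$-pattern for every $3$-division $\vec k$.

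If $E$ contains a repeatable pattern, copy a clique of size $4$ into $H$ by an increasing map. Otherwise $E$ contains $A,B,C,D$ and their mirror images. Let
\[
s=\{0,1,2,6\},\quad t=\{3,4,7,8\},\quad u=\{5,9,10,12\},\quad v=\{5,11,13,14\}.
\]
Then $A(s,t)$, $B(s,u)$, $B(s,v)$, $C(t,u)$, $C(t,v)$ and $D(u,v)$ all hold. An increasing map into $H$ carries these sets to a complete subgraph on four vertices.
\end{proof}

\section{Questions}\label{section_questions}

Our construction uses the inaccessibility of $\kappa$ to keep the levels of the trees small, and it needs weak compactness to return after a ${<}\kappa$-distributive forcing. So it gives no information about cardinals that are not strong limits, or about the least inaccessible cardinal. We also have no lower bound in consistency strength to match the hypothesis of Theorem \ref{theorem_square}.

\begin{question}
If $\kappa$ is inaccessible and $\kappa^2\to(\kappa^2,3)^2$, must $\kappa$ be weakly compact in $L$? Must it be Mahlo?
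\end{question}

\begin{question}
Can $\kappa^2\to(\kappa^2,3)^2$ hold at a weakly inaccessible cardinal $\kappa\leq 2^{\aleph_0}$?
\end{question}

\begin{question}
For inaccessible $\kappa$, does $\kappa^2\to(\kappa^2,3)^2$ imply $\kappa^2\to(\kappa^2,4)^2$?
\end{question}

\begin{question}
Is there a closed formula for the largest $n$ with $(m,3,n)\in\Gamma$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Baumgartner}
J.~E. Baumgartner, \emph{Partition relations for uncountable ordinals}, Israel J. Math. \textbf{21} (1975), 296--307.

\bibitem{ChungGraham}
F.~Chung and R.~Graham, \emph{Erd\H{o}s on graphs: his legacy of unsolved problems}, A~K Peters, Wellesley, MA, 1998.

\bibitem{CGL}
B.~Cody, V.~Gitman and C.~Lambie-Hanson, \emph{Forcing a $\square(\kappa)$-like principle to hold at a weakly compact cardinal}, Ann. Pure Appl. Logic \textbf{172} (2021), 102960.

\bibitem{CoxLucke}
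S.~Cox and P.~L\"ucke, \emph{Characterizing large cardinals in terms of layered posets}, Ann. Pure Appl. Logic \textbf{168} (2017), 1112--1131.

\bibitem{Cummings}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of set theory, Springer, Dordrecht, 2010, pp.~775--883.

\bibitem{EHL}
P.~Erd\H{o}s, A.~Hajnal and J.~A. Larson, \emph{Ordinal partition behavior of finite powers of cardinals}, Finite and infinite combinatorics in sets and logic (Banff, 1991), Kluwer, Dordrecht, 1993, pp.~97--115.

\bibitem{Hajnal}
A.~Hajnal, \emph{A negative partition relation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{68} (1971), 142--144.

\bibitem{HayutLH}
Y.~Hayut and C.~Lambie-Hanson, \emph{Simultaneous stationary reflection and square sequences}, J. Math. Log. \textbf{17} (2017), 1750010.

\bibitem{Jech}
T.~Jech, \emph{Non-provability of Souslin's hypothesis}, Comment. Math. Univ. Carolinae \textbf{8} (1967), 291--305.

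\bibitem{Jensen}
R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem{Kunen}
K.~Kunen, \emph{Saturated ideals}, J. Symbolic Logic \textbf{43} (1978), 65--76.

\bibitem{LHLucke}
C.~Lambie-Hanson and P.~L\"ucke, \emph{Squares, ascent paths, and chain conditions}, J. Symb. Log. \textbf{83} (2018), 1512--1538.

\bibitem{Nosal}
E.~Nosal, \emph{On a partition relation for ordinal numbers}, J. London Math. Soc. (2) \textbf{8} (1974), 306--310.

\bibitem{RT}
D.~Raghavan and S.~Todor\v{c}evi\'{c}, \emph{Proof of a conjecture of Galvin}, Forum Math. Pi \textbf{8} (2020), e15.

\bibitem{RYY}
A.~Rinot, Z.~You and J.~Yuan, \emph{A new model for all $C$-sequences are trivial}, arXiv:2504.06794.

\bibitem{Shelah}
S.~Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. \textbf{62} (1988), 355--380.

\bibitem{Specker}
E.~Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. \textbf{31} (1957), 302--314.

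\end{thebibliography}

\end{document}
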